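\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=0.8cm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
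\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title{$Z$-critical connections and Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan, McCarthy and Sektnan showed that a simple, sufficiently smooth holomorphic vector bundle carries a uniformly bounded family of $Z$-critical connections in the large volume limit exactly when it is asymptotically $Z$-stable with respect to subbundles. We give a short proof. The solutions come from the implicit function theorem and Brouwer's fixed point theorem, with no use of moment maps, gradient flows, geometric invariant theory or approximate solutions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

By the theorem of Donaldson and Uhlenbeck--Yau \cite{Don85,UY86}, every slope stable vector bundle on a compact K\"ahler manifold $(X,\omega)$ has a Hermite--Einstein metric. Dervan, McCarthy and Sektnan \cite{DMS24} found a counterpart of this result in which the slope is replaced by the phase $\varphi_k(E)=\arg Z_k(E)$ of one of Bayer's polynomial central charges \cite{Bay09},
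\[
Z_k(E)=\int_X\sum_{d=0}^n\rho_dk^d[\omega]^d\cdot\ch(E)\cdot U .
\]
Replacing the integrand by its endomorphism-valued Chern--Weil form $\tilde Z_k(A)$ leads to their \emph{$Z_k$-critical equation}
\begin{equation}\label{eq:Z}
\Im\big(e^{-i\varphi_k(E)}\tilde Z_k(A)\big)=0,
\end{equation}
of which the deformed Hermitian Yang--Mills equation is an instance.

The purpose of this note is to give a short proof of their main result \cite[Theorem 1.1]{DMS24}. It concerns bundles which are \emph{sufficiently smooth}, that is, slope semistable with locally free graded object $\Gr(E)$. The remaining terms are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $E$ be a simple, sufficiently smooth holomorphic vector bundle. The following are equivalent:
\begin{enumerate}
\item $E$ is asymptotically $Z$-stable with respect to subbundles;
\item for all $k\gg0$ there is a $Z_k$-critical metric $h_k$ on $E$, and $\sup_X|F_{h_k}|_{h_k}$ is bounded independently of $k$;
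\item for all $k\gg0$ there is a $Z_k$-critical metric $h_k$ on $E$, the $h_k$ are bounded in every $C^m$, and suitable isometries $(E,h_k)\to(\Gr(E),h_0)$ take their Chern connections to connections $A_k$ with
\[
\|A_k-A_0\|_{C^m}=O(k^{-1/2})\quad\text{for every }m.
\]
Here $h_0$ is a fixed weak Hermite--Einstein metric on $\Gr(E)$, with Chern connection $A_0$.
\end{enumerate}
\end{theorem}

Conditions (ii) and (iii) are a weak and a strong form of the uniform boundedness in \cite{DMS24}; see Remark \ref{rem:bounded}. Clearly (iii) implies (ii).

The main difficulty is to pass from (i) to (iii). As in \cite{DMS24}, we view $E$ as a small deformation of $\Gr(E)$. Put $\epsilon=1/k$. The implicit function theorem reduces \eqref{eq:Z} to an equation $\nu_\epsilon(a)=0$, where $a$ is a small extension form in a finite-dimensional space and $\nu_\epsilon(a)$ is a parallel Hermitian endomorphism of $\Gr(E)$. We then make two observations. The first is that for every parallel orthogonal projection $P$,
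\begin{equation}\label{eq:intro}
\langle P,\nu_\epsilon(a)\rangle\ \geq\ \theta_\epsilon(P)+\tfrac12\|Pa(1-P)\|^2-\tfrac32\|(1-P)aP\|^2,
\end{equation}
where $\theta_\epsilon(P)$ is the topological quantity comparing the phases of $\im P$ and $E$. This follows from Taylor's theorem and the symmetry $1-2P$. The second is that, when $E$ is asymptotically $Z$-stable, Brouwer's theorem produces a zero representing $E$ for \emph{any} continuous trace-free map satisfying \eqref{eq:intro}. Repeated factors in $\Gr(E)$ need no special treatment, and the orders of vanishing of the $\theta_\epsilon(P)$ never have to be compared.

We now discuss earlier work. The problem goes back to Leung's study of Gieseker stability \cite{Leu97}. The proof in \cite{DMS24} runs a moment map flow on the Kuranishi space, analyses its limit through geometric invariant theory in a projective compactification, and then constructs approximate solutions of high order while estimating a degenerating linearised operator. A more direct argument is known when $\Gr(E)$ has two factors \cite{McC23}, along the lines of Sektnan--Tipler \cite{ST24}. The closest work to ours is that of Delloque \cite{Del25}, who proves a general local correspondence for polynomial curvature equations which generalises the theorem of \cite{DMS24}. He deforms the Kuranishi slice so that zeros of a finite-dimensional moment map give exact solutions, and finds these zeros by a moment map flow and a local version of the theory in \cite{GRS21}. He also obtains uniqueness and continuity results, which we do not address. Clarke--Tipler \cite{CT23} treat a related Hermitian Yang--Mills problem by convexity of moment images, when $\Gr(E)$ has abelian automorphism group.

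Our reduction to finite dimensions is of the kind used in \cite{CT23,Del25}, and earlier by Donaldson, Sz\'ekelyhidi and Buchdahl--Schumacher \cite{Don08,Sze10,BS20}. What we believe to be new is the replacement of all the subsequent moment map theory by \eqref{eq:intro} and Brouwer's theorem. The latter step is a non-Hamiltonian version of King's theorem on quiver representations \cite{Kin94}. It uses the classical Poincar\'e--Bohl argument, and extracts a destabilising subbundle from spectral projections in the manner of Uhlenbeck--Yau \cite{UY86}. That (ii) implies (i) is proved, as in \cite{Leu97,DMS24}, by a Chern--Weil calculation with the second fundamental form. We bound this form using the determinant section familiar from Kobayashi's proof that Hermite--Einstein bundles are semistable \cite{Kob87}.

Apart from standard linear analysis and elliptic regularity, the only substantial result that we quote is the Donaldson--Uhlenbeck--Yau theorem.

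\section{Preliminaries}\label{sec:prelim}

\subsection{Stability}

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$, and $\mu(S)=c_1(S)\cdot[\omega]^{n-1}/\rk S$ is the slope. The central charge $Z_k$ is determined by non-zero complex numbers $\rho_0,\dots,\rho_n$ with
\[
\Im\rho_n>0,\qquad \Im(\rho_{n-1}/\rho_n)>0,
\]
and a class $U\in H^*(X,\R)$ with degree zero part $1$. We fix any closed real form $\tilde U$ representing $U$. If $S$ is a non-zero vector bundle, then $k^{-n}Z_k(S)$ tends to a positive multiple of $\rho_n$. So for $k\gg0$ the phase $\varphi_k(S)=\arg Z_k(S)$ lies in $(0,\pi)$.

\begin{definition}
A holomorphic vector bundle $E$ is \emph{asymptotically $Z$-stable with respect to subbundles} if each holomorphic subbundle $0\neq S\subsetneq E$ satisfies $\varphi_k(S)<\varphi_k(E)$ for all $k$ beyond a threshold, which may depend on $S$.
\end{definition}

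\begin{definition}
A slope semistable bundle $E$ is \emph{sufficiently smooth} if it has a Jordan--H\"older filtration $0=S_0\subset\dots\subset S_l=E$ for which $\Gr(E)=\bigoplus_jS_j/S_{j-1}$ is locally free.
\end{definition}

In that case each $Q_j=S_j/S_{j-1}$ is a slope stable vector bundle of slope $\mu(E)$, and each $S_j$ is a subbundle.

\subsection{The $Z$-critical operator}

For a unitary connection $A$ on a Hermitian vector bundle, not necessarily integrable, let $\tilde Z_k(A)$ be the top degree part of
\[
\sum_{d=0}^n\rho_dk^d\,\omega^d\wedge\exp\big(\tfrac{i}{2\pi}F_A\big)\wedge\tilde U.
\]
The imaginary part of an endomorphism $M$ is $(M-M^*)/2i$. A Hermitian metric on $E$ is \emph{$Z_k$-critical} if its Chern connection solves \eqref{eq:Z}.

\begin{remark}\label{rem:bounded}
In \cite[Section 3]{DMS24}, uniform boundedness is phrased as a $C^2$ bound on the metrics $h_k$, and is used through the resulting bounds on connections and curvature. Some care is needed here. An upper bound on $h_k$ alone can be arranged for any family by rescaling, while $C^2$ bounds on both $h_k$ and $h_k^{-1}$ force $E$ to be slope stable (Remark \ref{rem:degenerate}). We therefore assume only the curvature bound (ii) when proving stability, and establish all the bounds in (iii) when constructing solutions. A curvature bound measured in a fixed metric $h$ also implies (ii), since a value $M$ of $F_{h_k}$ on real tangent vectors is $h_k$-skew-Hermitian, so that $|M|_{h_k}^2=-\tr M^2\leq|M|_h^2$.
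\end{remark}

We fix $E$ from now on, and write $\Lambda$ for contraction with $\omega$. The following form of the large volume expansion of \cite{DMS24} is all that we need to know about the equation.

\begin{lemma}\label{lem:normal}
There are a smooth real function $f$, and closed real forms $\Theta_j(\epsilon)$ of degree $2n-2j$ depending polynomially on $\epsilon$, with the following property. Set
\begin{equation}\label{eq:D}
D_\epsilon(A)=i\Lambda F_A-f\Id+\epsilon\sum_{j=0}^n\frac{\Theta_j(\epsilon)\wedge(iF_A)^j}{\omega^n}.
\end{equation}
Then for $k\gg0$ there is $c_k>0$ such that $D_{1/k}(A)\,\omega^n=c_k\Im\big(e^{-i\varphi_k(E)}\tilde Z_k(A)\big)$ for every unitary connection $A$ on every Hermitian vector bundle.
\end{lemma}

\begin{proof}
The polynomial $z(\epsilon)=\epsilon^nZ_{1/\epsilon}(E)$ has constant term a positive multiple of $\rho_n$. The forms $(iF_A)^j$ are Hermitian. Hence for $\epsilon=1/k$, the form $\Im(e^{-i\varphi_k(E)}\tilde Z_k(A))$ is a positive multiple of the top degree part of
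\[
\sum_{d=0}^n\epsilon^{n-d-1}\Im\big(\overline{z(\epsilon)}\rho_d\big)\,\omega^d\wedge\exp\big(\tfrac{i}{2\pi}F_A\big)\wedge\tilde U .
\]
The term $d=n$ does not involve $F_A$, and is polynomial in $\epsilon$ because $\Im(\overline{z(0)}\rho_n)=0$. The terms $d\leq n-2$ are divisible by $\epsilon$. The coefficient of the term $d=n-1$ is positive at $\epsilon=0$, because $\Im(\rho_{n-1}/\rho_n)>0$. Since $n\,\omega^{n-1}\wedge F_A=(\Lambda F_A)\,\omega^n$, dividing by a positive constant gives \eqref{eq:D}.
\end{proof}

Note that $D_\epsilon(A)$ is a Hermitian endomorphism. For a complex vector bundle $S$ with any unitary connection $A$, put
\[
\theta_\epsilon(S)=\int_X\tr D_\epsilon(A)\,\omega^n .
\]
By Chern--Weil theory this polynomial in $\epsilon$ depends only on $\ch(S)$, and does so linearly. Lemma \ref{lem:normal} gives $\theta_{1/k}(S)=c_k\Im(e^{-i\varphi_k(E)}Z_k(S))$. Thus $\theta_\epsilon(E)=0$ identically, and for $S\neq0$ and $k\gg0$,
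\begin{equation}\label{eq:phase}
\varphi_k(S)<\varphi_k(E)\iff\theta_{1/k}(S)<0 .
\end{equation}
From $\theta_0(E)=0$ we get $\int_Xf\omega^n=2\pi n\,\mu(E)$, and so
\begin{equation}\label{eq:theta0}
\theta_0(S)=2\pi n\,(\rk S)\big(\mu(S)-\mu(E)\big).
\end{equation}

We write $\langle u,v\rangle=\int_X\tr(uv^*)\,\omega^n$, and $\|\cdot\|$ without a subscript is the $L^2$ norm for the volume form $\omega^n$. For $a\in\Omega^{0,1}(\End E)$, the K\"ahler identities give
\begin{equation}\label{eq:curv}
D_0(A+a-a^*)=D_0(A)-\db_A^*a-(\db_A^*a)^*+q(a),
\end{equation}
where $q(a)=-i\Lambda(a\wedge a^*+a^*\wedge a)$. At a point where $\omega=i\sum dz_j\wedge d\bar z_j$ and $a=\sum a_j\,d\bar z_j$, we have $q(a)=\sum[a_j,a_j^*]$ and $|a|^2=\sum\tr(a_ja_j^*)$. Hence for any orthogonal projection $P$ of $E$,
\begin{equation}\label{eq:q}
\langle P,q(a)\rangle=\|a_+\|^2-\|a_-\|^2,\qquad a_+=Pa(1-P),\quad a_-=(1-P)aP .
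\end{equation}

\section{Stability of bundles with $Z$-critical connections}\label{sec:converse}

In this section we show that (ii) implies (i) in Theorem \ref{thm:main}. Let $S\subset E$ be a holomorphic subbundle. Given a metric on $E$ with Chern connection $A$, let $P$ be the orthogonal projection onto $S$, and write
\[
A=A'+\beta-\beta^* .
\]
Here $A'$ preserves $S$ and $S^\perp$, and $\beta=-\db P\in\Omega^{0,1}(\Hom(S^\perp,S))$ is the second fundamental form. All norms below are taken with the metric $h_k$ under consideration, constants $C$ are independent of $k$, and we often drop $k$ from the notation.

\begin{lemma}\label{lem:sff}
Let $h_k$ be metrics on $E$ whose Chern connections satisfy $\sup|F_A|\leq C$ and $\sup|D_0(A)|\to0$. If $\mu(S)=\mu(E)$, then $\sup|\beta|\to0$.
\end{lemma}

\begin{proof}
Let $p=\rk S$. As $\mu(S)=\mu(E)$, we can fix a metric on the line bundle $\det S$ with $i\Lambda F=pf$. The induced metrics on $W=\bigwedge^pE\otimes(\det S)^{-1}$ then have bounded curvature, and $\sup|\Lambda F_W|\to0$. The inclusion of $S$ defines a holomorphic section $\sigma$ of $W$, which we scale so that $\sup|\sigma|=1$. Regard $\eta=\nabla\sigma$ as a section of the holomorphic bundle $T^{*1,0}X\otimes W$. Then $|\db\eta|=|F_W\sigma|\leq C$, and the Bochner formula gives
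\[
\|\eta\|^2=\int_X(i\Lambda F_W\sigma,\sigma)\,\omega^n\longrightarrow0 .
\]

We claim that $\sup|\eta|\to0$. Every point of $X$ is the centre of a coordinate ball of a fixed radius, in one of finitely many charts. Trivialise $T^{*1,0}X\otimes W$ on this ball by parallel transport along rays. The connection matrix is then bounded in terms of the curvature. So $\eta$ becomes a vector-valued function $v$ with $|v|=|\eta|$ and $|\db v|\leq C(1+\sup|\eta|)$. By the Cauchy--Pompeiu formula on each complex line through the centre, $v(0)$ differs from the mean of $v$ over the ball of radius $r$ by at most $Cr\sup|\db v|$. Therefore, for all small $r$,
\[
\sup|\eta|\leq Cr^{-n}\|\eta\|+Cr\big(1+\sup|\eta|\big).
\]
If $Cr\leq\frac12$, this gives $\limsup_k\sup|\eta|\leq2Cr$. Letting $r\to0$ proves the claim. Since $X$ is connected, it follows that $|\sigma|\to1$ uniformly.

Locally $\sigma=|\sigma|\,e_1\wedge\dots\wedge e_p\otimes\tau$, with $e_1,\dots,e_p$ an orthonormal frame of $S$ and $|\tau|=1$. As $(1-P)\nabla e_j=-\beta^*e_j$, the component of $\nabla\sigma$ orthogonal to $\sigma$ has norm $|\sigma||\beta|$. Hence $|\beta|\leq|\eta|/|\sigma|\to0$ uniformly.
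\end{proof}

\begin{theorem}\label{thm:converse}
Let $E$ be simple and slope semistable, and suppose that for all $k\gg0$ it has $Z_k$-critical metrics $h_k$ with $\sup|F_{h_k}|_{h_k}\leq C$. Then $E$ is asymptotically $Z$-stable with respect to subbundles.
\end{theorem}

\begin{proof}
Let $0\neq S\subsetneq E$ be a holomorphic subbundle and put $\epsilon=1/k$. By \eqref{eq:phase} we must show that $\theta_\epsilon(S)<0$ for $k\gg0$. If $\mu(S)<\mu(E)$ this follows from \eqref{eq:theta0}, so assume $\mu(S)=\mu(E)$. Since $D_\epsilon(A)=0$ and $F_A$ is bounded, $D_0(A)=O(\epsilon)$. So Lemma \ref{lem:sff} applies, and $b=\beta-\beta^*$ is uniformly bounded.

The connections $A_t=A'+tb$, for $0\leq t\leq1$, have curvature
\[
F_t=F_{A'}+t\,d_{A'}b+t^2\,b\wedge b .
\]
The middle term is off-diagonal for $S\oplus S^\perp$, and the other two are diagonal. As $F_1=F_A$ and $b$ are bounded, so is $F_t$. Let $\Theta$ be a closed form of degree $2n-2j$. We have $\frac{d}{dt}F_t=d_{A_t}b$ and $d_{A_t}P=t[b,P]$, so Stokes' theorem and the Bianchi identity give
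\[
\frac{d}{dt}\int_X\tr(PF_t^j)\wedge\Theta=-t\sum_{u+v=j-1}\int_X\tr\big([b,P]\wedge F_t^u\wedge b\wedge F_t^v\big)\wedge\Theta .
\]
For $\Theta=\Theta_j(\epsilon)$ the right hand side is $O(\|\beta\|^2)$. On the other hand, $\db_{A'}^*\beta$ is off-diagonal, so $\langle P,D_0(A)-D_0(A')\rangle=\|\beta\|^2$ by \eqref{eq:curv} and \eqref{eq:q}. Finally $\langle P,D_\epsilon(A')\rangle=\theta_\epsilon(S)$, because $A'$ is a direct sum connection. Inserting these facts into \eqref{eq:D} yields
\[
0=\langle P,D_\epsilon(A)\rangle=\theta_\epsilon(S)+\big(1+O(\epsilon)\big)\|\beta\|^2 .
\]
As $E$ is simple, $P$ is not holomorphic, so $\beta\neq0$. Thus $\theta_\epsilon(S)<0$ for $k\gg0$.
\end{proof}

\begin{remark}\label{rem:degenerate}
Suppose that $E$ is simple and sufficiently smooth, but not slope stable. Then $Z_k$-critical metrics $h_k$ cannot have both $h_k$ and $h_k^{-1}$ bounded in $C^2$. Otherwise the curvatures would be bounded, and the projections $P$ onto $S_1$ would be bounded in $C^1$, with $\db P\to0$ by Lemma \ref{lem:sff}. A subsequence would converge to a holomorphic projection onto $S_1$, contradicting simplicity.
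\end{remark}

\section{Construction of $Z$-critical connections}\label{sec:existence}

It remains to show that (i) implies (iii). Throughout this section $E$ is sufficiently smooth and asymptotically $Z$-stable with respect to subbundles.

\subsection{The graded object}

The Donaldson--Uhlenbeck--Yau theorem \cite{Don85,UY86} gives each slope stable bundle $Q_j$ a metric for which $i\Lambda F$ is a constant multiple of the identity. Since $\int_Xf\omega^n=2\pi n\,\mu(Q_j)$, a conformal change makes $i\Lambda F=f\Id$. Let $h_0$ be the direct sum of these metrics, $\db_0$ the holomorphic structure of $\Gr(E)$, and $A_0$ the Chern connection. Thus $D_0(A_0)=0$. All adjoints and norms now refer to $h_0$.

We begin with a standard choice of gauge (compare \cite{ST24}).

\begin{lemma}\label{lem:gauge}
There is a smooth identification of $E$ with $\Gr(E)$ under which $S_j=Q_1\oplus\dots\oplus Q_j$ and $\db_E=\db_0+\gamma$, where $\gamma(S_j)\subset S_{j-1}$ for all $j$ and $\db_0^*\gamma=0$.
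\end{lemma}

\begin{proof}
Any smooth splitting of the filtration gives all but the last condition. Say that $\Hom(Q_j,Q_i)$ has level $j-i$. If $v$ is an endomorphism of level $d\geq1$, conjugating $\db_E$ by $1+v$ leaves the parts of $\gamma$ of level less than $d$ unchanged, and subtracts $\db_0v$ from the part of level $d$. By the Hodge decomposition $\Omega^{0,1}=\im\db_0\oplus\ker\db_0^*$, we can choose $v$ so that the part of level $d$ lies in $\ker\db_0^*$. Do this for $d=1,\dots,l-1$ in turn.
\end{proof}

Let $\mfg$ be the algebra of $A_0$-parallel endomorphisms, which is finite-dimensional and closed under adjoints. Write $\mfh$ for its Hermitian elements, $\mfh_0$ for the trace-free elements of $\mfh$, and $K$ for its compact group of unitary elements. Set
\[
V=\operatorname{span}\{u\gamma v: u,v\in\mfg\}\subset\Omega^{0,1}(\End E).
\]
This finite-dimensional space is closed under multiplication by $\mfg$ on either side, and $\db_0^*a=0$ for all $a\in V$. We do not require $\db_0+a$ to be integrable.

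Let $\cP\subset\mfh$ be the compact set of parallel orthogonal projections, and put $\theta_\epsilon(P)=\theta_\epsilon(\im P)$. Nearby projections have images which are isomorphic as smooth bundles. So $P\mapsto\theta_\epsilon(P)$ is locally constant, and only finitely many polynomials in $\epsilon$ arise. Restricting $A_0$ to $\im P$ shows that $\theta_0(P)=0$. Hence
\begin{equation}\label{eq:small}
|\theta_\epsilon(P)|\leq C\epsilon\qquad\text{for all }P\in\cP\text{ and }0\leq\epsilon\leq1.
\end{equation}

If $P\gamma(1-P)=0$, then $\ker P$ is preserved by both $\db_0$ and $\gamma$, so it is a holomorphic subbundle of $E$. Moreover $\theta_\epsilon(\ker P)=-\theta_\epsilon(P)$. By stability, \eqref{eq:phase} and the finiteness just noted, there is a single $k_0$ such that for all $\epsilon=1/k$ with $k\geq k_0$,
\begin{equation}\label{eq:stable}
P\in\cP\setminus\{0,\Id\}\ \text{ and }\ P\gamma(1-P)=0\quad\Longrightarrow\quad\theta_\epsilon(P)>0 .
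\end{equation}
This is the only use we make of stability.

\subsection{Reduction to finite dimensions}

Let $\cH^m$ be the Banach space of Hermitian endomorphisms of class $C^{m,1/2}$, and let $\Pi$ be the $L^2$ projection onto $\mfh$. For $a\in V$ and $s\in\cH^2$, let $A(a,s)$ be the unitary connection with $(0,1)$-part $e^s\circ(\db_0+a)\circ e^{-s}$.

\begin{lemma}\label{lem:ift}
For $(\epsilon,a)$ near $(0,0)$ in $\R\times V$, there is a unique small $s(\epsilon,a)\in\cH^2$ orthogonal to $\mfh$ such that
\[
\nu_\epsilon(a):=D_\epsilon\big(A(a,s(\epsilon,a))\big)\in\mfh .
\]
The maps $s$ and $\nu$ are smooth in $(\epsilon,a)$ and equivariant under conjugation by $K$, and
\[
s(\epsilon,a)=O\big(|\epsilon|+\|a\|^2\big),\qquad \nu_0(a)=\Pi q(a)+O(\|a\|^3).
\]
\end{lemma}

\begin{proof}
The map $\Psi(\epsilon,a,s)=D_\epsilon(A(a,s))$ is smooth from $\R\times V\times\cH^2$ to $\cH^0$. By \eqref{eq:curv} and $\db_0^*a=0$ we have $\Psi(0,a,0)=q(a)$. By \eqref{eq:curv} again, the derivative of $\Psi$ in $s$ at the origin is
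\[
s\mapsto\db_0^*\db_0s+(\db_0^*\db_0s)^*=d_{A_0}^*d_{A_0}s=:\Delta s .
\]
The self-adjoint elliptic operator $\Delta$ has kernel $\mfh$, so it is an isomorphism between the orthogonal complements of $\mfh$ in $\cH^2$ and $\cH^0$. The implicit function theorem, applied to $(1-\Pi)\Psi=0$, now produces $s(\epsilon,a)$. Both $\Psi$ and $\Pi$ commute with conjugation by $K$, so equivariance follows from uniqueness.

As $q$ is quadratic, the derivative of $s$ in $a$ vanishes at $(0,0)$, which gives the first estimate. It follows that
\[
\Psi(0,a,s(0,a))=q(a)+\Delta s(0,a)+O(\|a\|^3).
\]
Applying $\Pi$, which annihilates the image of $\Delta$, gives the second.
\end{proof}

Put $N_\epsilon(a)=\nu_\epsilon(a)-\Pi q(a)$. In the next estimate it is essential that the error involves only the off-diagonal parts $a_\pm$ of $a$, defined in \eqref{eq:q}.

\begin{proposition}\label{prop:key}
There is $r>0$ such that for all $|\epsilon|\leq r$, all $a\in V$ with $\|a\|\leq r$, and all $P\in\cP$,
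\[
\big|\langle P,N_\epsilon(a)\rangle-\theta_\epsilon(P)\big|\leq\tfrac12\big(\|a_+\|^2+\|a_-\|^2\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ift}, the Hessian of $N_\epsilon(a)$ in $a$ vanishes at $(\epsilon,a)=(0,0)$. Choose $r$ so that its norm is at most $1/\|\Id\|$ for $|\epsilon|\leq r$ and $\|a\|\leq r$. Write $a=a'+a''$, where $a''=a_++a_-$ and $a'$ commutes with $P$. This is an orthogonal decomposition in $V$, so
\[
\psi(t)=\langle P,N_\epsilon(a'+ta'')\rangle
\]
is defined for $|t|\leq1$. As $\|P\|\leq\|\Id\|$, it satisfies $|\psi''|\leq\|a''\|^2$.

Conjugation by the reflection $1-2P\in K$ fixes $P$ and $a'$, and sends $a''$ to $-a''$. By equivariance $\psi$ is even, so $\psi'(0)=0$ and
\[
|\psi(1)-\psi(0)|\leq\tfrac12\|a''\|^2=\tfrac12\big(\|a_+\|^2+\|a_-\|^2\big).
\]
Equivariance also shows that $s(\epsilon,a')$ commutes with $P$. Hence $A(a',s(\epsilon,a'))$ is a direct sum of connections on $\im P$ and $\ker P$. The Chern--Weil formula extends to $C^1$ connections by approximation, and gives $\langle P,\nu_\epsilon(a')\rangle=\theta_\epsilon(P)$. Since $\langle P,q(a')\rangle=0$ by \eqref{eq:q}, we conclude that $\psi(0)=\theta_\epsilon(P)$.
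\end{proof}

\subsection{The finite-dimensional problem}

Fix $\epsilon=1/k\leq r$ with $k\geq k_0$. We extend $\nu_\epsilon$ continuously from the ball $\|a\|\leq r$ to all of $V$ by setting
\[
\hat\nu(a)=\Pi q(a)+N_\epsilon(\tau a),\qquad\tau=\min\{1,r/\|a\|\}.
\]
Proposition \ref{prop:key} with $P=\Id$ shows that $\hat\nu$ takes values in $\mfh_0$. For general $P$, together with \eqref{eq:q} and $\tau\leq1$, it gives
\begin{equation}\label{eq:key}
\langle P,\hat\nu(a)\rangle\geq\theta_\epsilon(P)+\tfrac12\|a_+\|^2-\tfrac32\|a_-\|^2\qquad\text{for all }a\in V,\ P\in\cP .
\end{equation}

\begin{proposition}\label{prop:brouwer}
There is $\xi\in\mfh_0$ such that $a=e^\xi\gamma e^{-\xi}$ satisfies $\hat\nu(a)=0$. Any such $a$ has $\|a\|^2\leq C\epsilon$, with $C$ independent of $\epsilon$.
\end{proposition}

\begin{proof}
Suppose that $w(\xi)=\hat\nu(e^\xi\gamma e^{-\xi})$ has no zero in $\mfh_0$. For each $R>0$, Brouwer's theorem gives a fixed point of the map $\xi\mapsto-R\,w(\xi)/\|w(\xi)\|$ on the closed ball of radius $R$ in $\mfh_0$. At this point
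\[
\|\xi\|=R,\qquad w(\xi)=-t\xi\quad\text{with }t>0 .
\]
The eigenvalues of $\xi$ are constant on $X$ and sum to zero. So some two consecutive eigenvalues differ by $\delta\geq cR$, where $c>0$ is independent of $R$. Let $P$ be the projection onto the eigenspaces above this gap. It is a polynomial in $\xi$, so lies in $\cP\setminus\{0,\Id\}$, and $\langle P,\xi\rangle>0$ because $\xi$ is trace-free.

Conjugation by $e^\xi$ multiplies the block of $\gamma$ mapping the $\lambda'$-eigenspace to the $\lambda$-eigenspace by $e^{\lambda-\lambda'}$. For $a=e^\xi\gamma e^{-\xi}$ we therefore have $\|a_+\|\geq e^\delta\|\gamma_+\|$ and $\|a_-\|\leq e^{-\delta}\|\gamma\|$. Now \eqref{eq:key} gives
\[
0>\langle P,w(\xi)\rangle\geq\theta_\epsilon(P)+\tfrac12e^{2\delta}\|P\gamma(1-P)\|^2-\tfrac32e^{-2\delta}\|\gamma\|^2 .
\]
Let $R\to\infty$, keeping $\epsilon$ fixed. Along a subsequence $P$ converges to some $P_\infty$ in the compact set $\cP\setminus\{0,\Id\}$. Since $\delta\to\infty$, the inequality forces $P_\infty\gamma(1-P_\infty)=0$ and $\theta_\epsilon(P_\infty)\leq0$. This contradicts \eqref{eq:stable}, so $w$ has a zero.

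Let $\xi$ be a zero and $a=e^\xi\gamma e^{-\xi}$. The subbundles $e^\xi S_j$ are parallel, so the orthogonal projections $P_j$ onto them lie in $\cP$. As $a$ maps $\im P_j$ into $\im P_{j-1}$, we have $(1-P_j)aP_j=0$, and \eqref{eq:key} reads $\|P_ja(1-P_j)\|^2\leq-2\theta_\epsilon(P_j)$. Moreover $a$ is strictly upper triangular for this flag, so each of its non-zero blocks occurs in some $P_ja(1-P_j)$. By \eqref{eq:small},
\[
\|a\|^2\leq\sum_{j=1}^{l-1}\|P_ja(1-P_j)\|^2\leq-2\sum_{j=1}^{l-1}\theta_\epsilon(P_j)\leq C\epsilon.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:converse}, only the implication from (i) to (iii) remains. Let $\epsilon=1/k$, and take $\xi$ and $a$ from Proposition \ref{prop:brouwer}. For $k\gg0$ we have $\|a\|\leq r$, and hence $\nu_\epsilon(a)=\hat\nu(a)=0$. With $s=s(\epsilon,a)$, the connection $A_k=A(a,s)$ therefore solves $D_\epsilon(A_k)=0$. As $\xi$ is parallel, the $(0,1)$-part of $A_k$ is
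\[
e^s\circ(\db_0+e^\xi\gamma e^{-\xi})\circ e^{-s}=g\circ\db_E\circ g^{-1},\qquad g=e^se^\xi .
\]

The equation $\Psi(\epsilon,a,s)=0$ is a second order system for $s$ with smooth coefficients. For $k\gg0$ it is elliptic at $s$, since the symbol of its linearisation is close to that of $\Delta$. A $C^{2,1/2}$ solution of such a system is smooth, by Schauder theory. Thus $h_k=h_0(g\,\cdot,g\,\cdot)$ is a smooth metric on $E$, and the isometry $g$ takes its Chern connection to $A_k$. By Lemma \ref{lem:normal}, $h_k$ is $Z_k$-critical.

Finally, the proof of Lemma \ref{lem:ift} works equally well from $\cH^{m+2}$ to $\cH^m$, for any $m$. By uniqueness it yields the same map $s$ on a neighbourhood of $(0,0)$, which contains our pair $(\epsilon,a)$ for all but finitely many $k$. Hence $\|s\|_{C^m}=O(\epsilon+\|a\|^2)=O(\epsilon)$ for every $m$. All norms on $V$ are equivalent, so $\|A_k-A_0\|_{C^m}=O(k^{-1/2})$. Dividing $g$ by the largest eigenvalue of the parallel endomorphism $e^\xi$ does not change $A_k$, and makes the metrics $h_k$ bounded in every $C^m$.
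\end{proof}

\begin{thebibliography}{DMS24}

\bibitem[Bay09]{Bay09}
A.~Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. \textbf{13} (2009), 2389--2425.

\bibitem[BS20]{BS20}
N.~Buchdahl and G.~Schumacher, \emph{Polystability and the Hitchin--Kobayashi correspondence}, arXiv:2002.03548.

\bibitem[CT23]{CT23}
A.~Clarke and C.~Tipler, \emph{Semi-stability and local wall-crossing for Hermitian Yang--Mills connections}, arXiv:2304.05245.

\bibitem[Del25]{Del25}
R.~Delloque, \emph{Perturbations of a vector bundle whose curvature form solves a polynomial equation}, arXiv:2507.01534.

\bibitem[DMS24]{DMS24}
R.~Dervan, J.~B.~McCarthy and L.~M.~Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, Camb. J. Math. \textbf{12} (2024), no.~2, 253--355; arXiv:2012.10426.

\bibitem[Don85]{Don85}
S.~K.~Donaldson, \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) \textbf{50} (1985), 1--26.

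\bibitem[Don08]{Don08}
S.~K.~Donaldson, \emph{K\"ahler geometry on toric manifolds, and some other manifolds with large symmetry}, Handbook of geometric analysis, No.~1, International Press, 2008.

\bibitem[GRS21]{GRS21}
V.~Georgoulas, J.~W.~Robbin and D.~A.~Salamon, \emph{The moment-weight inequality and the Hilbert--Mumford criterion}, Lecture Notes in Math. 2297, Springer, 2021.

\bibitem[Kin94]{Kin94}
A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem[Kob87]{Kob87}
S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Leu97]{Leu97}
N.~C.~Leung, \emph{Einstein type metrics and stability on vector bundles}, J. Differential Geom. \textbf{45} (1997), 514--546.

\bibitem[McC23]{McC23}
J.~B.~McCarthy, \emph{Stability conditions and canonical metrics}, PhD thesis, arXiv:2302.04966.

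\bibitem[ST24]{ST24}
L.~M.~Sektnan and C.~Tipler, \emph{Hermitian Yang--Mills connections on pullback bundles}, Calc. Var. Partial Differential Equations \textbf{63} (2024).

\bibitem[Sz\'e10]{Sze10}
G.~Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. \textbf{132} (2010), 1077--1090.

\bibitem[UY86]{UY86}
K.~Uhlenbeck and S.-T.~Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. \textbf{39} (1986), S257--S293.

\end{thebibliography}

\end{document}
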